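\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\setlist{nosep}
\usepackage{hyperref}

\spnewtheorem{observation}{Observation}{\bfseries}{\itshape}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\yes}{\textsc{Yes}}
\newcommand{\HC}{\textsc{$H$-Contractibility}}
\newcommand{\PC}{\textsc{Path Contraction}}
\newcommand{\CC}{\textsc{Cycle Contraction}}
\newcommand{\DCS}{\textsc{2-Disjoint Connected Subgraphs}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\defproblem}[3]{\par\vspace{1mm}\noindent
  \fbox{\begin{minipage}{0.96\textwidth}#1\\
  \textbf{Input:} #2\\ \textbf{Question:} #3\end{minipage}}\par\vspace{1mm}}
\newcommand{\restate}[2]{\par\medskip\noindent
  \textbf{Theorem~\ref{#1}.} {\itshape #2}\par}

\newcommand{\stmtmain}{\HC\ is \NP-complete for every connected graph $H$ that has no dominating vertex.}
\newcommand{\stmtdom}{Let $H$ be a connected graph. Suppose that some induced subgraph $K$ of $H$ is $5$-connected, contains an induced $P_4$ or $C_4$, and cannot be made planar by deleting at most four vertices. Then \HC\ is \NP-complete.}
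\newcommand{\stmtplanar}{\PC\ is \NP-complete on planar graphs, and \CC\ is \NP-complete on near-planar graphs.}

\begin{document}
\title{Beyond Path Contraction and Cycle Contraction: Every Connected Target Without a Dominating Vertex is Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Beyond Path Contraction and Cycle Contraction}
\institute{}
\maketitle

\begin{abstract}
For a fixed graph $H$, the \HC\ problem asks whether an input graph can be turned into $H$ by edge contractions. It is \NP-complete when $H$ is a path or a cycle on at least four vertices, and its classification over all targets $H$ has been open since the work of Brouwer and Veldman [J. Graph Theory 1987]. We prove the following for connected $H$.
\begin{itemize}
\item \HC\ is \NP-complete whenever $H$ has no dominating vertex. This extends to all targets the hardness pattern that Levin, Paulusma and Woeginger [Networks 2008] found on at most five vertices.
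\item \HC\ is \NP-complete, with or without dominating vertices, whenever a $10$-connected induced subgraph of $H$ contains an induced path or cycle on four vertices. The same method gives a hard target on ten vertices that has a dominating vertex.
\end{itemize}
We then consider \PC\ and \CC, in which the length of the target is part of the input.
\begin{itemize}
\item \PC\ is \NP-complete on planar graphs. This determines its complexity on every minor-closed class. Unless $\textsf{P}=\NP$, it refutes the polynomial-time bound stated by Krithika, Kutty Malu and Tale [arXiv 2024].
\item \CC, which is polynomial-time solvable on planar graphs, is \NP-complete on planar graphs with one extra edge.
\end{itemize}
\end{abstract}

\section{Introduction}
A graph can contain another graph in several senses, and for each of them one wants to know which fixed patterns can be detected efficiently. For subgraphs and induced subgraphs, exhaustive search detects every fixed pattern in polynomial time. The same bound holds for minors by a theorem of Robertson and Seymour~\cite{RS95}. When edge contraction is the only permitted operation, no part of the input may be discarded, and the complexity depends on the pattern. We call the fixed pattern $H$ the \emph{target}.

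\defproblem{\HC}{A graph $G$.}{Is there a sequence of edge contractions that turns $G$ into a graph isomorphic to $H$?}

\noindent We write $P_\ell$, $C_\ell$ and $K_\ell$ for the path, the cycle and the complete graph on $\ell$ vertices. A vertex is \emph{dominating} if it is adjacent to all other vertices. Brouwer and Veldman~\cite{BV87} proved that $P_4$ and $C_4$ are \NP-complete targets, while all other connected targets on at most four vertices are polynomial-time solvable. They extended the hardness to every connected triangle-free graph other than a star. Levin, Paulusma and Woeginger~\cite{LPW08a,LPW08b} treated further families and classified the targets on five vertices. They pointed out that every connected target known to be easy had a dominating vertex, and that no target known to be hard had one.

This suggests that dominating vertices decide the complexity of the problem. Van 't Hof et al.~\cite{HKPST12} refuted one half of the suggestion. Starting from a hardness result for induced minors by Fellows et al.~\cite{FKMP95}, they constructed hard targets with a dominating vertex, the smallest on $69$ vertices. As far as we know, the other half has remained open; see~\cite{DP17,KP20} for later accounts of the classification problem. Our main result proves it.

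\begin{theorem}\label{thm:main}
\stmtmain
\end{theorem}

\noindent The proof starts from the reduction of Brouwer and Veldman, which replaces the two ends of an edge of the target by a gadget encoding a hypergraph. For an arbitrary target, the difficulty is that the gadget is large and has many contractions of its own, so pieces of it may stand in for other parts of $H$. We use two ideas to deal with this. The first is to choose the edge by an extremal rule. The second is to pad every hyperedge with every small set of vertices, so that the analysis can select a suitable padding after a contraction has been fixed.

Theorem~\ref{thm:main} covers almost all graphs. It also completes the classification of connected regular targets. Such a target is hard unless it is complete, and contracting a connected graph to a complete graph is a minor test.

Next, we consider targets that do have a dominating vertex. Adding one dominating vertex to $P_4$ or $C_4$ gives an easy target~\cite{LPW08a,LPW08b}. We show that this cannot happen once the $P_4$ or $C_4$ lies in a well-connected part of the target, whatever the rest of the target looks like.

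\begin{theorem}\label{thm:dom}
\stmtdom
\end{theorem}

\begin{corollary}\label{cor:dom}
\HC\ is \NP-complete if $H$ is connected and has one of the following as an induced subgraph:
\begin{enumerate}[label=(\roman*)]
\item a $10$-connected graph that contains an induced $P_4$ or $C_4$, or
\item the graph obtained from $K_{10}$ by deleting two disjoint edges.
\end{enumerate}
\end{corollary}

\noindent In particular, the graph in (ii) is a hard target with ten vertices, six of which are dominating.

Every fixed target becomes easy when the input is planar, as shown by Kami\'nski, Paulusma and Thilikos~\cite{KPT10}. For planar inputs the natural question is therefore about targets of growing size, and the simplest of these are long paths and long cycles.

\defproblem{\PC\ (respectively, \CC)}{A connected graph $G$ and an integer $k$.}{Do at most $k$ edge contractions suffice to turn $G$ into a path (respectively, a cycle)?}

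\noindent Hammack~\cite{Ham99} solved \CC\ on planar graphs in polynomial time. Krithika, Kutty Malu and Tale~\cite{KKT24}, whose study of these two problems is our starting point, raised the corresponding question for \PC. They stated that it is also polynomial-time solvable, by a reduction to Hammack's algorithm. Their argument~\cite[Section~5.1]{KKT24} assumes that the two sets contracted to the ends of the path contain vertices on a common face. This can fail. The octahedron contracts to $P_3$, but any two of its vertices that share a face are adjacent. We show that the question has the opposite answer. Call a graph \emph{near-planar} if deleting at most one edge makes it planar.

\begin{theorem}\label{thm:planar}
\stmtplanar
\end{theorem}

\begin{corollary}\label{cor:minor}
Let $\mathcal{G}$ be a minor-closed class of graphs. \PC\ on $\mathcal{G}$ is \NP-complete if $\mathcal{G}$ contains all planar graphs, and is solvable in linear time otherwise.
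\end{corollary}

\noindent Near-planar graphs embed in both the torus and the Klein bottle. Hence, \CC\ is \NP-complete on every closed surface other than the sphere and, possibly, the projective plane.

\section{Preliminaries}
All graphs are finite, simple and undirected, and $[h]=\{1,\ldots,h\}$. The open and closed neighborhoods of a vertex $x$ are $N(x)$ and $N[x]$. For a vertex set $X$, the set $N(X)$ consists of the vertices outside $X$ that have a neighbor in $X$. A vertex set is \emph{connected} if it induces a connected subgraph. Two disjoint vertex sets are \emph{adjacent} if some edge joins them. A graph is \emph{$c$-connected} if it has more than $c$ vertices and stays connected after the deletion of any set of fewer than $c$ vertices.

\smallskip\noindent\textbf{Edge contractions.}
We use the standard description of contractions by partitions. A graph $G$ is contractible to $H$ if and only if there is a surjection $\psi\colon V(G)\to V(H)$ such that
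\begin{itemize}
\item the set $W(x)=\psi^{-1}(x)$ is connected for every $x\in V(H)$, and
\item for distinct $x,y\in V(H)$, the sets $W(x)$ and $W(y)$ are adjacent exactly when $xy\in E(H)$.
\end{itemize}
We then say that $G$ is contractible to $H$ \emph{via} $\psi$. The sets $W(x)$ are the \emph{witness sets}, and together they form an \emph{$H$-witness structure}. The number of contractions used is $|V(G)|-|V(H)|$. A witness structure can be checked in polynomial time, so all our contraction problems are in \NP\ and only hardness needs proof.

\smallskip\noindent\textbf{Known hard problems.}
A \emph{$2$-coloring} of a hypergraph $(Q,\calE)$ is a partition $(Q_1,Q_2)$ of $Q$ such that every hyperedge $e\in\calE$ meets both parts. Deciding whether one exists is \NP-complete. So is \textsc{3-SAT} with exactly three distinct literals in every clause~\cite{GJ79}.

An instance of \DCS\ consists of a graph $B$ and disjoint non-empty sets $Z_1,Z_2\subseteq V(B)$. It asks for disjoint connected sets $A_1\supseteq Z_1$ and $A_2\supseteq Z_2$.

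\begin{proposition}[Gray et al.~\cite{GKLS12}]\label{prop:dcs}
\DCS\ is \NP-complete on planar graphs.
\end{proposition}

\noindent The problem is trivial unless $Z_1\cup Z_2$ lies in one component, so we may assume that $B$ is connected. Any solution then extends to a partition of $V(B)$: repeatedly add an unused vertex to a set in which it has a neighbor.

\section{Targets Without a Dominating Vertex}
In this section, we prove Theorem~\ref{thm:main}. Throughout, $H$ is a fixed connected graph on $h$ vertices with no dominating vertex.

\subsection{Extremal Edges and the Construction}
For an edge $xy$ of $H$, let $o(xy)$ be the number of vertices outside $N[x]\cup N[y]$. Let $p(xy)$ be the number of pairs $(x',y')$ of non-adjacent vertices with $x'\in N(x)\setminus N[y]$ and $y'\in N(y)\setminus N[x]$. In other words, $p(xy)$ counts the induced copies of $P_4$ whose middle edge is $xy$.

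\begin{definition}[Extremal Edge]
An edge of $H$ is \emph{extremal} if it minimizes $o$ and, subject to this, minimizes $p$.
\end{definition}

Fix an extremal edge $uv$, and split the other vertices of $H$ into the sets
\begin{align*}
L&=N(u)\setminus N[v], & R&=N(v)\setminus N[u],\\
M&=N(u)\cap N(v), & O&=V(H)\setminus(N[u]\cup N[v]).
\end{align*}
Thus $o(uv)=|O|$, and $p(uv)$ is the number of non-adjacent pairs in $L\times R$. The next observation is where we use the absence of a dominating vertex.

\begin{observation}\label{obs:miss}
Every vertex $x$ of $H$ satisfies $|V(H)\setminus N[x]|>|O|$.
\end{observation}
\begin{proof}
Since $H$ is connected and $x$ is not dominating, some $y\in N(x)$ has a neighbor outside $N[x]$. Hence $|V(H)\setminus N[x]|>o(xy)\ge o(uv)$. \qed
\end{proof}

Let $(Q,\calE)$ be a hypergraph with $\calE\neq\emptyset$ and $\emptyset\notin\calE$. We build a graph $G$ from $H-\{u,v\}$ in three steps.
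\begin{itemize}
\item Add $Q$ as a clique, and join every vertex of $Q$ to every vertex of $M$.
\item For every $e\in\calE$, every $F\subseteq Q\cup M$ with $|F|\le h$, and every $j\in[h]$, add a vertex $s_{e,F,j}$ adjacent to all of $e\cup F\cup L$ and a vertex $t_{e,F,j}$ adjacent to all of $e\cup F\cup R$. Let $S$ and $T$ be the sets of vertices of the first and the second kind, respectively.
\item Join every vertex of $S$ to every vertex of $T$.
\end{itemize}
As $h$ is a constant, the construction takes polynomial time. The vertex set of $G$ is the disjoint union of $L,R,M,O,Q,S$ and $T$, and
\begin{equation}\label{eq:nbrs}
N(s_{e,F,j})=e\cup F\cup L\cup T,\qquad N(t_{e,F,j})=e\cup F\cup R\cup S.
\end{equation}

\subsection{Correctness of the Reduction}

\begin{lemma}\label{lem:forward}
If $(Q,\calE)$ has a $2$-coloring, then $G$ is contractible to $H$.
\end{lemma}
\begin{proof}
Let $(Q_1,Q_2)$ be a $2$-coloring. Put $W(u)=S\cup Q_1$ and $W(v)=T\cup Q_2$, and put $W(x)=\{x\}$ for every other vertex $x$ of $H$. The set $Q_1$ is a non-empty clique in which every vertex of $S$ has a neighbor, so $W(u)$ is connected. Likewise, $W(v)$ is connected. The two sets are adjacent. Their neighborhoods within $V(H)\setminus\{u,v\}$ are $L\cup M$ and $R\cup M$, respectively, as required. \qed
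\end{proof}

For the converse, fix an arbitrary $H$-witness structure of $G$. We regard its witness sets as the vertices of a copy of $H$, so that $o$ and $p$ are defined for pairs of adjacent witness sets. We make no assumption on how this copy relates to the subsets $L,R,M,O$ of $V(G)$. A witness set \emph{misses} another if the two are distinct and non-adjacent.

\begin{definition}[Plain and Remote Witness Sets]
A witness set is \emph{plain} if it is disjoint from $S\cup T$, and \emph{remote} if it is contained in $O$.
\end{definition}

There are at most $|O|$ remote witness sets, so Observation~\ref{obs:miss} gives the following.

\begin{observation}\label{obs:nonremote}
Every witness set misses some witness set that is not remote.
\end{observation}

We now select the padding. From each plain witness set that meets $Q\cup M$, choose one vertex of $Q\cup M$, and let $F$ be the set of chosen vertices. Then $|F|\le h$, and $F$ has two properties.
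\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item Every vertex of $F$ lies in a plain witness set.
\item A plain witness set that is disjoint from $F$ is disjoint from $Q\cup M$.
\end{enumerate}
Informally, (F2) says that the edges to $F$ create many adjacencies between witness sets, while (F1) says that these edges never help to connect a witness set.

Fix a hyperedge $e\in\calE$. There are only $h$ witness sets and $G$ has vertices outside $S$. Hence, the vertices $s_{e,F,1},\ldots,s_{e,F,h}$ cannot all form singleton witness sets. Let $s$ be one of them whose witness set $A$ has at least two vertices. Similarly, let $t$ be one of $t_{e,F,1},\ldots,t_{e,F,h}$ whose witness set $B$ has at least two vertices. Our aim is to show that both $A$ and $B$ meet $e$.

\begin{lemma}\label{lem:edge}
The following statements hold.
\begin{enumerate}[label=(\alph*)]
\item $A\cap T=\emptyset$ and $B\cap S=\emptyset$. In particular, $A$ and $B$ are distinct and adjacent.
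\item Every vertex of $O$ forms a singleton witness set, which both $A$ and $B$ miss.
\item $p(AB)\ge p(uv)$.
\item $A$ meets $e\cup L$, and $B$ meets $e\cup R$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $U=S\cup T\cup L\cup R\cup F$. A witness set that is disjoint from $U$ is plain. By (F2) it is also disjoint from $Q\cup M$, and so it is remote. Thus every non-remote witness set meets $U$.

Suppose that $A$ contains a vertex $t'\in T$. By~\eqref{eq:nbrs}, we have $U\subseteq N(s)\cup N(t')$. Then $A$ misses only remote witness sets, contrary to Observation~\ref{obs:nonremote}. So $A\cap T=\emptyset$, and symmetrically $B\cap S=\emptyset$. As $st$ is an edge, (a) follows.

We also have $U\subseteq N(s)\cup N(t)$, so every witness set missed by both $A$ and $B$ is remote. If $\rho$ denotes the number of remote witness sets, then
\[
o(uv)\le o(AB)\le\rho\le|O|=o(uv).
\]
Equality holds throughout, which proves (b). Since $o(AB)=o(uv)$ and $uv$ is extremal, we also obtain (c).

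Finally, $A$ is connected and has at least two vertices, so it contains a neighbor of $s$. This neighbor is not in $T$ by (a), and it is not in $F$ by (F1). By~\eqref{eq:nbrs}, it lies in $e\cup L$. The argument for $B$ is symmetric. \qed
\end{proof}

Next, we describe the witness sets that $A$ or $B$ can miss.

\begin{lemma}\label{lem:missed}
Let $X$ be a non-remote witness set.
\begin{enumerate}[label=(\alph*)]
\item If $A$ misses $X$, then either $X\subseteq R$, or $X$ is a single vertex of $S$ and $A\cap L=\emptyset$.
\item If $B$ misses $X$, then either $X\subseteq L$, or $X$ is a single vertex of $T$ and $B\cap R=\emptyset$.
\end{enumerate}
\end{lemma}
\begin{proof}
By symmetry, it suffices to prove (a). The set $X$ is disjoint from $O$ by Lemma~\ref{lem:edge}(b). It is disjoint from $F\cup L\cup T$, because these vertices are neighbors of $s$. If $X$ is also disjoint from $S$, then it is plain. In that case it is disjoint from $Q\cup M$ by (F2), and hence $X\subseteq R$.

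Now suppose that $X$ contains a vertex $s'\in S$. Every vertex of $L$ is adjacent to $s'$, so $A\cap L=\emptyset$. By Lemma~\ref{lem:edge}(d), $A$ contains a vertex $q\in e$. Since $Q\cup M\subseteq N[q]$, the set $X$ is disjoint from $Q\cup M$. All neighbors of $s'$ lie in $Q\cup M\cup L\cup T$, so none of them is in $X$. As $X$ is connected, $X=\{s'\}$. \qed
\end{proof}

It remains to exclude the possibility that $s$ is attached to its witness set through $L$ instead of $e$. This is where we need the minimality of $p(uv)$.

\begin{lemma}\label{lem:meet}
Both $A$ and $B$ meet $e$.
\end{lemma}
\begin{proof}
Consider a pair $(X,Y)$ counted by $p(AB)$. Thus $X$ is adjacent to $A$ and missed by $B$, the set $Y$ is adjacent to $B$ and missed by $A$, and $X$ misses $Y$. Neither $X$ nor $Y$ is remote, by Lemma~\ref{lem:edge}(b). By Lemma~\ref{lem:missed}, $X$ is contained in $L$ or in $T$, and $Y$ is contained in $R$ or in $S$. Every vertex of $T$ is adjacent to all of $R\cup S$, and every vertex of $S$ is adjacent to all of $L\cup T$. Since $X$ misses $Y$, we must have $X\subseteq L\setminus A$ and $Y\subseteq R$.

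Choosing one vertex from each of $X$ and $Y$ gives a non-adjacent pair in $(L\setminus A)\times R$. Different pairs $(X,Y)$ give different pairs of vertices. By Lemma~\ref{lem:edge}(c), the set $(L\setminus A)\times R$ therefore contains at least $p(uv)$ non-adjacent pairs. These are all the non-adjacent pairs of $L\times R$.

Suppose that $A$ contains a vertex $w\in L$. We have just shown that $w$ is adjacent to every vertex of $R$, so $A$ misses no witness set contained in $R$. By Lemma~\ref{lem:missed}(a), $A$ then misses no non-remote witness set at all. This contradicts Observation~\ref{obs:nonremote}. Hence $A\cap L=\emptyset$, and symmetrically $B\cap R=\emptyset$. The claim now follows from Lemma~\ref{lem:edge}(d). \qed
\end{proof}

\restate{thm:main}{\stmtmain}
\begin{proof}
We show that $G$ is contractible to $H$ if and only if $(Q,\calE)$ has a $2$-coloring. One direction is Lemma~\ref{lem:forward}. For the other, take an $H$-witness structure of $G$. Let $Q_1$ consist of the vertices of $Q$ whose witness set meets $S$, and let $Q_2=Q\setminus Q_1$. For a hyperedge $e$, define $A$ and $B$ as above. We have $A\cap e\subseteq Q_1$ because $s\in A$, and $B\cap e\subseteq Q_2$ by Lemma~\ref{lem:edge}(a). Both intersections are non-empty by Lemma~\ref{lem:meet}. As $e$ was arbitrary, $(Q_1,Q_2)$ is a $2$-coloring. \qed
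\end{proof}

\section{Targets With a Dominating Vertex}
In this section, we prove Theorem~\ref{thm:dom}. Let $H$ and $K$ be as in its statement. The witness set of a dominating vertex is allowed to be adjacent to everything, so it can absorb any gadget that it reaches. We therefore place the gadget behind four vertices of $K$, and show that this witness set cannot contain any of the four.

\subsection{Frames}

\begin{definition}[Frame]
A set $Y\subseteq V(J)$ is a \emph{frame} of a graph $J$ if, for the vertex set $C$ of every component of $J-Y$, the graph $J[C]$ is planar and $|N(C)|\le4$.
\end{definition}

The set $V(J)$ is always a frame. We first show that frames survive contractions.

\begin{lemma}\label{lem:frame-image}
If $J$ is contractible to $J'$ via $\psi$ and $Y$ is a frame of $J$, then $\psi(Y)$ is a frame of $J'$.
\end{lemma}
\begin{proof}
Let $C'$ be the vertex set of a component of $J'-\psi(Y)$. The set $\psi^{-1}(C')$ is connected and disjoint from $Y$, so it lies in the vertex set $C$ of a component of $J-Y$. Thus $J'[C']$ is a minor of $J[C]$, and hence is planar.

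Let $x\in N(C')$. Then $x\in\psi(Y)$, so $W(x)$ meets $Y$. The set $W(x)$ also meets $C\cup N(C)$, as it is adjacent to $\psi^{-1}(C')$. Being connected, it must meet $N(C)$. Since witness sets are disjoint, $|N(C')|\le|N(C)|\le4$. \qed
\end{proof}

\begin{lemma}\label{lem:frame-contains}
Every frame of $H$ contains $V(K)$ and all dominating vertices of $H$.
\end{lemma}
\begin{proof}
Let $Y$ be a frame, and suppose that a component of $H-Y$ with vertex set $C$ meets $V(K)$. Since $K$ is $5$-connected, $K-N(C)$ is connected. It meets $C$ and avoids $N(C)$, so it is a subgraph of the planar graph $H[C]$. This contradicts the assumption on $K$. Hence $V(K)\subseteq Y$, and in particular $|Y|\ge6$. A vertex outside $Y$ has at most four neighbors in $Y$, so it is not dominating. \qed
\end{proof}

Call a frame $Y$ of $H$ \emph{optimal} if it has the fewest vertices and, subject to this, $H[Y]$ has the most edges.

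\begin{lemma}\label{lem:rigid}
Let $Y$ be an optimal frame of $H$. Let $G$ be a graph that contains $H$ as an induced subgraph and also has $Y$ as a frame. If $G$ is contractible to $H$ via $\psi$, then $\psi$ restricts to an isomorphism from $H[Y]$ to $H[\psi(Y)]$. Moreover, $\psi(Y)$ contains all dominating vertices of $H$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:frame-image}, $\psi(Y)$ is a frame of $H$. Since $Y$ has the fewest vertices, $\psi$ is injective on $Y$. It therefore maps the edges of $H[Y]$ to distinct edges of $H[\psi(Y)]$. By the optimality of $Y$, the latter graph has no other edges. The last assertion follows from Lemma~\ref{lem:frame-contains}. \qed
\end{proof}

\subsection{The Reduction}

\restate{thm:dom}{\stmtdom}
\begin{proof}
By Theorem~\ref{thm:main}, we may assume that $H$ has a dominating vertex $r$. The induced $P_4$ or $C_4$ in $K$ gives a set $X=\{a,u,v,b\}$ of four vertices such that $au,uv,vb$ are edges and $av,ub$ are not. Let $Y$ be an optimal frame of $H$. By Lemma~\ref{lem:frame-contains}, $X\subseteq Y$.

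We use Proposition~\ref{prop:dcs}. Let $(B,Z_1,Z_2)$ be an instance of \DCS\ in which $B$ is connected and planar. Fix $z_1\in Z_1$ and $z_2\in Z_2$. Build $G$ from the disjoint union of $H$ and $B$ as follows.
\begin{itemize}
\item Join every vertex of $Z_1$ to $a$ and to $v$.
\item Join every vertex of $Z_2$ to $b$ and to $u$.
\item Add the edges $uz_1$ and $vz_2$.
\end{itemize}
The components of $G-Y$ are those of $H-Y$ together with $B$, and $N(V(B))=X$. Hence $Y$ is a frame of $G$. We claim that $(B,Z_1,Z_2)$ has a solution if and only if $G$ is contractible to $H$.

$(\Rightarrow)$ Let $(A_1,A_2)$ be a solution that partitions $V(B)$. Put $W(u)=A_1\cup\{u\}$ and $W(v)=A_2\cup\{v\}$, and let the other vertices of $H$ be singleton witness sets. The edges $uz_1$ and $vz_2$ make $W(u)$ and $W(v)$ connected. Every edge of $G$ that is not in $H$ lies inside a witness set or corresponds to one of the edges $au,uv,vb$. So this is an $H$-witness structure.

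$(\Leftarrow)$ Suppose that $G$ is contractible to $H$ via $\psi$. For $x\in Y$, let $W_x$ be the witness set that contains $x$. By Lemma~\ref{lem:rigid}, these sets are distinct, and two of them are adjacent exactly when the corresponding vertices of $Y$ are. By the same lemma, $r=\psi(y)$ for some $y\in Y$, and $y$ is dominating in $H[Y]$. Every vertex of $X$ has a non-neighbor in $X$, so $y\notin X$.

The set $W_y$ is connected, contains a vertex of $H$, and is disjoint from $X$. It is therefore disjoint from $V(B)$ and not adjacent to $V(B)$. On the other hand, $W_y$ is adjacent to all other witness sets. Hence no witness set is contained in $V(B)$. It follows that every witness set meeting $V(B)$ also meets $X$, that is,
\[
V(B)\subseteq W_a\cup W_u\cup W_v\cup W_b .
\]

The set $W_a$ is not adjacent to $W_v$, so it is disjoint from $Z_1\subseteq N(v)$. Its only vertex in $X$ is $a$, and all neighbors of $a$ in $B$ belong to $Z_1$. Since $W_a$ is connected, it is disjoint from $V(B)$. Symmetrically, so is $W_b$. Thus $A_1=W_u\cap V(B)$ and $A_2=W_v\cap V(B)$ partition $V(B)$.

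The set $Z_1\subseteq N(a)$ is disjoint from $W_v$, so $Z_1\subseteq A_1$. Symmetrically, $Z_2\subseteq A_2$. Consequently, $uz_1$ is the only edge of the connected graph $G[W_u]$ with exactly one end in $A_1$, and so $A_1$ is connected. The same argument applies to $A_2$. Hence $(A_1,A_2)$ is a solution. \qed
\end{proof}

Corollary~\ref{cor:dom} now follows from Euler's formula. Deleting at most four vertices from a $10$-connected graph leaves a graph of minimum degree at least six, which is not planar. The graph $K_{10}$ minus two disjoint edges is $5$-connected and contains an induced $C_4$. Any six of its vertices span at least $13$ edges, whereas a planar graph on six vertices has at most $12$.

\section{Planar Graphs and Near-planar Graphs}
In this section, we prove Theorem~\ref{thm:planar}. We first reduce both of its assertions to a question about paths with two prescribed ends. This question is a special case of the problem with constrained ends studied in~\cite{KKT24}.

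\subsection{Layerings}

\begin{definition}[Layering]
A \emph{layering} of a connected graph $G$ is a function $f\colon V(G)\to\mathbb{Z}$ such that $|f(x)-f(y)|\le1$ for every edge $xy$, and every non-empty \emph{layer} $f^{-1}(i)$ is connected. For $s,t\in V(G)$, let $\lambda(G,s,t)$ be the maximum of $f(t)-f(s)$ over all layerings $f$.
\end{definition}

The non-empty layers, taken in order, form a path witness structure, and every path witness structure arises in this way. In particular, every non-empty union of consecutive layers is connected. Adding a constant to a layering, or negating it, gives a layering.

Let $G$ be a connected graph on $N$ vertices, and let $s,t$ be distinct vertices of $G$. Let $G^P$ be obtained from $G$ by attaching a pendant path with $N$ new vertices to each of $s$ and $t$. Let $G^C$ be obtained from $G$ by adding an $s$--$t$ path with $N$ new internal vertices.

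\begin{lemma}\label{lem:ends}
For $1\le r\le N-1$ and $k=N-r-1$, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $\lambda(G,s,t)\ge r$.
\item $(G^P,k)$ is a \yes-instance of \PC.
\item $(G^C,k)$ is a \yes-instance of \CC.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume (a), and take a layering with $f(s)=0$ and $f(t)\ge r$. Merge all layers of index at most $0$, and merge all layers of index at least $r$. This gives a $P_{r+1}$-witness structure with $s$ and $t$ in opposite end sets, and it uses $k$ contractions. Adding the new vertices as singleton witness sets proves both (b) and (c).

For the converse implications, note that a path between two vertices of $G$ never enters a pendant path. Hence, if pendant paths are attached to $G$, every layering of the resulting graph restricts to a layering of $G$.

Assume (b). Then $G^P$ has a layering $f$ with at least $3N-k=2N+r+1$ non-empty layers. So $f(y)-f(x)\ge2N+r$ for some vertices $x$ and $y$. The graph $G$ with only one of the two pendant paths is connected and has $2N$ vertices, so it cannot contain both $x$ and $y$. Thus $x$ and $y$ lie on different pendant paths, and $|f(t)-f(s)|\ge r$.

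Assume (c). Then $G^C$ has a $C_\ell$-witness structure with $\ell\ge2N-k=N+r+1$. Some witness set $X$ is disjoint from $V(G)$, and so it is a subpath of the new path. It has exactly two neighbors $x$ and $y$, one in each of the two witness sets next to it on the cycle. The remaining witness sets give a layering $f$ of $G^C-X$ with $|f(y)-f(x)|=\ell-2$. The graph $G^C-X$ consists of $G$ and two pendant paths at $s$ and $t$, possibly of length zero. These paths end in $x$ and $y$, and their total length is at most $N-1$. Hence $|f(t)-f(s)|\ge\ell-2-(N-1)\ge r$. \qed
\end{proof}

If $G$ is a plane graph in which $s$ and $t$ share a face, then $G^C$ is planar, and Hammack's algorithm computes $\lambda(G,s,t)$. This is the case that the idea of~\cite{KKT24} does solve. In general, however, the layers may form rings that separate $s$ from $t$. A ring stays connected if it is cut in one place, but not if it is cut in two. We use this choice of one place per ring to encode satisfiability.

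\subsection{Planar Graphs: Path Contraction is NP-complete}
Let $\varphi$ be a formula with variables $x_1,\ldots,x_n$ and clauses $c_1,\ldots,c_m$, where $m\ge1$ and every clause has three distinct literals. Put $d=n+2m$.

We first build an auxiliary graph $D$ with two special vertices $s$ and $t$. For every occurrence of a literal in a clause, $D$ has an $s$--$t$ path with $d$ edges, called a \emph{track}. The tracks of the same literal share their first $n$ edges. Apart from this, the tracks are internally disjoint. The $i$th edge of a track has \emph{level} $i$, and its ends have \emph{depths} $i-1$ and $i$. When we write an edge of $D$ as $xy$, the vertex $x$ is the end of smaller depth.

On the track of an occurrence of $x_i$ or $\neg x_i$ in $c_j$, the edges of levels $i$, $n+2j-1$ and $n+2j$ are called \emph{optional}.

\begin{definition}[Selection]
A \emph{selection} is a set of optional edges that contains at most one edge of each level and at least one edge of each track.
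\end{definition}

Finding a selection is a variant of protecting all leaves of a tree with one firefighter. Hardness of firefighting on trees goes back to Finbow et al.~\cite{FKMR07}; our variant has a short direct proof.

\begin{lemma}\label{lem:selection}
The formula $\varphi$ is satisfiable if and only if $D$ has a selection.
\end{lemma}
\begin{proof}
Given a satisfying assignment, select at each level $i\le n$ the optional edge of the true literal among $x_i$ and $\neg x_i$, provided that this literal occurs. For each clause $c_j$, at most two of its tracks still have no selected edge. Select an edge of one at level $n+2j-1$, and an edge of the other at level $n+2j$.

Conversely, take a selection. Make a literal of $x_i$ true if its optional edge of level $i$ is selected, and set the remaining variables arbitrarily. This is consistent, as at most one edge of level $i$ is selected. At most two of the three tracks of $c_j$ have a selected edge of level greater than $n$. The literal of a remaining track is true, so $c_j$ is satisfied. \qed
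\end{proof}

The graph $D-t$ is a tree rooted at $s$, and its leaves are the neighbors of $t$. We can therefore draw $D$ without crossings on the sphere as follows. The vertices $s$ and $t$ are the poles, the vertices of each other depth lie on a common circle of latitude, the circles appear in order of depth, and every edge is monotone in latitude. Each level has at least three edges, and each circle carries at least three vertices.

The edges of level $i$ cut the zone between depths $i-1$ and $i$ into cyclically arranged \emph{cells}. Each cell is a disc between two consecutive edges of that level. In every cell, place a new vertex, called a \emph{hub of level $i$}, and join it to the three or four ends of these two edges. Denote the resulting plane graph by $G^+$. Every edge $xy$ of $D$ lies on two triangular faces $xyw$ and $xyw'$ of $G^+$, where $w$ and $w'$ are consecutive hubs of its level.

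Let $G$ be obtained from $G^+$ by deleting all optional edges. The graph $G$ is planar. It is connected, since the ends of every deleted edge have a hub as a common neighbor.

\begin{lemma}\label{lem:layer}
The graph $D$ has a selection if and only if $\lambda(G,s,t)\ge d+1$.
\end{lemma}
\begin{proof}
$(\Rightarrow)$ Take a selection. Call a vertex of $D-t$ \emph{late} if its path to $s$ in the tree $D-t$ contains a selected edge, and call $t$ late as well. For a vertex $x$ of depth $i$, put $f(x)=i+1$ if $x$ is late, and $f(x)=i$ otherwise. For a hub $w$ of level $i$, put $f(w)=i$. Then $f^{-1}(0)=\{s\}$ and $f^{-1}(d+1)=\{t\}$. We show that $f$ is a layering of $G$.

Let $xy$ be an edge of $D$ of level $i$. Then $f(x)\in\{i-1,i\}$ and $f(y)\in\{i,i+1\}$, so $f$ changes by at most one along every edge at a hub. If neither $f(x)$ nor $f(y)$ equals $i$, then $y$ is late and $x$ is not. This forces $xy$ to be selected; for $y=t$, we use that every track has a selected edge. Hence every unselected edge of level $i$ has an end in layer $i$, and $f$ changes by at most one along it. The selected edges are absent from $G$.

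Now fix $i\in[d]$. Layer $i$ contains all hubs of level $i$. Each of its other vertices has depth $i-1$ or $i$, and so is adjacent to such a hub. Two consecutive hubs have a common neighbor in layer $i$ unless the edge of $D$ between them is selected. The hubs are arranged cyclically, and at most one edge of level $i$ is selected. So layer $i$ is connected.

$(\Leftarrow)$ Let $f$ be a layering of $G$ with $f(s)=0$ and $f(t)\ge d+1$. This time, call a vertex $x$ of $D$ \emph{late} if $f(x)$ exceeds the depth of $x$. Let $\Sigma$ be the set of edges $xy$ of $D$ such that $y$ is late and $x$ is not. As $t$ is late and $s$ is not, every track has an edge in $\Sigma$. If $xy\in\Sigma$ has level $i$, then
\begin{equation}\label{eq:jump}
f(x)\le i-1\qquad\text{and}\qquad f(y)\ge i+1.
\end{equation}
Thus $xy$ is not an edge of $G$, which means that it is optional.

Suppose that $\Sigma$ contains distinct edges $xy$ and $x'y'$ of the same level $i$. The sets $\{z: f(z)<i\}$ and $\{z: f(z)>i\}$ are connected in $G$. Take an $x$--$x'$ path in the first and a $y$--$y'$ path in the second, where one of the paths may have length zero. Together with $xy$ and $x'y'$, these paths form a cycle $Z$ of $G^+$ that has no vertex in layer $i$.

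Let $xyw$ and $xyw'$ be the two faces of $G^+$ at $xy$. Both $w$ and $w'$ are adjacent in $G$ to $x$ and to $y$, so $f(w)=f(w')=i$ by~\eqref{eq:jump}. By the Jordan curve theorem, the two faces lie on opposite sides of $Z$, and hence so do $w$ and $w'$. Every $w$--$w'$ path in $G$ therefore contains a vertex of $Z$. This contradicts the connectivity of layer $i$. So $\Sigma$ is a selection. \qed
\end{proof}

\restate{thm:planar}{\stmtplanar}
\begin{proof}
Given $\varphi$, construct $G$ as above, and put $r=d+1$ and $k=|V(G)|-r-1$. This takes polynomial time. By Lemmas~\ref{lem:ends}, \ref{lem:selection} and~\ref{lem:layer}, each of $(G^P,k)$ and $(G^C,k)$ is a \yes-instance of its problem exactly when $\varphi$ is satisfiable. The graph $G^P$ is planar. The graph $G^C$ becomes planar when one edge of the added path is deleted. \qed
\end{proof}

Theorem~\ref{thm:planar} gives the hard case of Corollary~\ref{cor:minor}. For the other case, a minor-closed class that omits a planar graph has bounded treewidth~\cite{RS86}. On graphs of bounded treewidth, the minimum size of an edge set with a fixed monadic second-order property can be computed in linear time~\cite{ALS91,Bod96}. Contracting an edge set $F$ of a connected graph $G$ gives a path exactly when every component of $(V(G),F)$ is adjacent in $G$ to at most two others, and some component is adjacent to at most one other. This is a monadic second-order property of $F$, and the corollary follows.

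\section{Concluding Remarks}
We showed that the hardness of contracting to $P_4$ and $C_4$ extends to every connected target without a dominating vertex. It also extends to every connected target that has an induced $P_4$ or $C_4$ inside a $10$-connected subgraph. We further showed that on planar graphs, contracting to a longest path is \NP-hard, although contracting to a longest cycle is easy.

The classification of \HC\ is still not complete. Every connected target that remains has a dominating vertex, and none of its $10$-connected induced subgraphs contains an induced $P_4$ or $C_4$. These cases are tied to the detection of induced minors: $H$ is an induced minor of $G$ exactly when $G$ plus a dominating vertex is contractible to $H$ plus a dominating vertex~\cite{HKPST12}. A natural next step is to decide whether any target with no induced $P_4$ and no induced $C_4$ is hard. By~\cite{LPW08a,LPW08b} and Corollary~\ref{cor:dom}, the smallest hard target with a dominating vertex has between six and ten vertices unless $\textsf{P}=\NP$, and it would be good to know the exact number. Finally, the projective plane is the only closed surface on which we leave the complexity of \CC\ open.

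\end{document}
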